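# Incremental Minimum Spanning Trees in Two Arrays and Worst-Case Working-Set Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bicsi and Budău solve the incremental minimum spanning forest problem in $O(\log n)$ amortized time, using one array of vertex indices and one array of costs. We give a deterministic structure that fits in the same memory and performs every operation in $O(\log w)$ *worst-case* time, where $w\le n$ is the working-set number of the operation. Its main component is a path-maxima tree of optimal height with $O(\log n)$ worst-case insertions. The best previous worst-case insertion bound for such trees was $O(\log^2 n)$. We also improve the constant in the Bicsi–Budău analysis from $10.13$ to $2.5$, and show that their structure has the working-set property but satisfies neither sequential access nor dynamic optimality.

## 1. Introduction

A graph $G$ on $V=\{0,\dots,n-1\}$ starts without edges. There are two operations, for $x\ne y$.

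- $\mathrm{Query}(x,y)$ returns the *bottleneck distance* $\mathrm{bd}_G(x,y)$. This is the minimum over all $x$–$y$ paths of the largest edge cost, or $\infty$ if there is no path.
- $\mathrm{AddEdge}(x,y,c)$ inserts an edge of cost $c$. It returns the larger of $c$ and the old $\mathrm{bd}_G(x,y)$. This is the cost of the edge that the minimum spanning forest discards, or $\infty$ if there is none.

We use a word RAM with $\Theta(\log n)$-bit words. Costs are only compared and moved, and ties are allowed. Logarithms are binary.

### Previous results

Link-cut trees [ST83] and top trees [AHLT05] take $O(\log n)$ worst-case time, using several pointers per vertex or forest edge.

Recent work instead maintains a *path-maxima tree*, a rooted tree on $V$ with the same bottleneck distances as $G$ [S+24]. The strict AM-tree of Ding, Gu and Sun [DGS25] is such a tree. It has height at most $\log_{3/2}n$, and an insertion takes $O(\log n)$ amortized and $O(\log^2 n)$ worst-case time.

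The *napkin structure* of Bicsi and Budău [BB26] stores only a parent and a cost per vertex. Their main theorem bounds the amortized number of loop iterations per access by $10.13\log n$. They ask for a comparably simple structure with worst-case bounds, and whether theirs satisfies analogues of the splay-tree theorems.

Adaptive bounds are known for dynamic forests of small diameter [DM+26] and for searching in a fixed tree [BK22]. I know of no previous worst-case working-set bound for incremental minimum spanning forests, with any amount of memory.

### New results

An operation on $(x,y)$ *accesses* $x$ and then $y$. The *recency list* starts as $0,1,\dots,n-1$, and each access moves its vertex to the front. The *working-set number* of an access is the position of its vertex just before the move, counting from 1. For a repeated access, this is the number of distinct vertices accessed since, and including, the previous access to that vertex. The working-set number $w$ of an operation is the larger of its two numbers, so $2\le w\le n$.

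**Theorem 1 (main).** There is a deterministic structure that, after $O(n)$ initialization time, performs every AddEdge and Query in $O(\log w)$ worst-case time. Its entire memory, including scratch space, consists of $n$ cells of $\lceil\log n\rceil$ bits, $n$ cost cells and $O(1)$ registers.

**Theorem 2.** A path-maxima tree of height at most $\lfloor\log n\rfloor$ can be maintained deterministically in $O(\log n)$ worst-case time per insertion, with $O(1)$ fields per vertex. Queries are read-only and take $O(\log n)$ time. No smaller height can be guaranteed.

| Structure | Memory | Insertion | Query |
|---|---|---|---|
| Link-cut and top trees | $O(n)$ words | $O(\log n)$ worst case | $O(\log n)$ worst case |
| Strict AM-tree | $O(n)$ words | $O(\log^2 n)$ worst case | $O(\log n)$ worst case |
| Napkin structure | two arrays | $O(\log n)$ amortized | $O(\log n)$ amortized |
| **Theorem 1** | **two arrays** | **$O(\log w)$ worst case** | **$O(\log w)$ worst case** |

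The structure of Theorem 1 uses its index array as packed storage, and it is more complicated than the napkin structure. That of Theorem 2 rests on two short loops, but stores ranks and child lists. The next two theorems concern the unchanged napkin code.

**Theorem 3.** The napkin structure performs at most $\frac52\log n$ amortized iterations per access. Moreover, on accesses with working-set numbers $w_1,w_2,\dots$, it performs at most $\sum_t(5\log w_t+2)$ iterations in total.

**Theorem 4.** For every power of two $n\ge4$, there is a sequence of $O(n)$ operations on which the napkin structure performs at least $\frac n8\log\frac n2$ iterations, although $O(n)$ of its elementary moves suffice. The expensive part accesses every vertex once, in the left-to-right order of the Kruskal reconstruction tree.

**Ideas used.** Edge slides are the transformation of [S+24, DGS25, BB26]. Section 3 combines them with binomial trees [V78], 2–3 balancing and Borůvka's cheapest-edge contraction. Section 4 uses the doubly exponential levels of Iacono's working-set dictionary [I01]. Section 5 stores information in the order of elements, as implicit data structures do [M86]. Section 6 uses the weighting method of Sleator and Tarjan [ST85] and Wilber's bit-reversal sequence [W89].

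## 2. Equivalent trees

Two weighted graphs on the same vertices are *equivalent*, written $\equiv$, if they have the same bottleneck distances. This means that, for every finite $t$, their edges of cost at most $t$ define the same components. Hence replacing a subgraph by an equivalent graph preserves equivalence of the whole. We allow placeholder edges of cost $\infty$, and write $(x,y,c)$ for an edge $xy$ of cost $c$.

**Lemma 5 (exchange).** Let $f$ be a costliest edge on the $x$–$y$ path of a tree $T$, and let $c$ be its cost. Then $T-f+(x,y,c)$ is a tree equivalent to $T$.

*Proof.* For $t<c$, both trees have the same edges of cost at most $t$. For $t\ge c$, the two exchanged edges lie on a cycle whose costs are all at most $t$, so deleting either gives the same components. ∎

In particular, suppose that $uv$ and $uz$ are edges with $\mathrm{cost}(uv)\le\mathrm{cost}(uz)$. We may *slide $uz$ along $uv$*, replacing $uz$ by an edge $vz$ of the same cost.

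The following is immediate from the definitions.

**Fact 6.** Suppose a tree $T\equiv G$ has an edge $(x,y,\beta)$. Then $\beta=\mathrm{bd}_G(x,y)$. Changing its cost to $\min(\beta,c)$ gives a tree equivalent to $G+(x,y,c)$.

## 3. Balanced path-maxima trees

A *2–3 binomial tree of rank $k$* is a rooted weighted tree defined recursively. For each $j=0,\dots,k-1$, its root has one or two children that are roots of 2–3 binomial trees of rank $j$. It has no other children. There is no condition on the costs.

By induction, such a tree has height $k$ and at least $2^k$ vertices. Each vertex stores its parent, the cost of its parent edge, its rank, and a doubly linked list of its children sorted by rank.

A 2–3 binomial tree on $N$ given vertices with all costs $\infty$ can be built in $O(N)$ time. Start with single vertices. Repeatedly group the current trees into twos and threes, and make one root in each group the parent of the others.

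### 3.1 Opening a tree

A *skeleton* is a weighted tree in which some edges are declared *loose*, subject to two conditions:

- Deleting the loose edges leaves 2–3 binomial trees, called *pieces*.
- Every loose edge joins the roots of two pieces.

We identify a piece with its root. A *portal at level $h$* is a piece of rank greater than $h$ that is adjacent to a piece of rank at most $h$.

To *prune* a piece, choose a cheapest loose edge at it and slide all its other loose edges along that one. The result is an equivalent skeleton in which the piece has exactly one loose edge.

Let $x$ belong to a 2–3 binomial tree of rank $k$, and let $j\le\mathrm{rank}(x)$.

> **Open$(x,j)$.** For $h=k-1,k-2,\dots,j$:
>
> 1. Let $v$ be the root of the piece containing $x$. Declare the edges from $v$ to its children of rank $h$ loose. Now $v$ has rank $h$.
> 2. Prune the piece that now contains $x$.

**Lemma 7.** Open takes $O(k+1)$ time. The resulting skeleton has at most three pieces of each rank and at most one portal at each level. The vertex $x$ is the root of a piece of rank $j$, which has exactly one loose edge if $j<k$.

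*Proof.* Before stage $h$, the piece containing $x$ has rank $h+1$ and at most one loose edge. The stage splits it into two or three pieces of rank $h$, and only the one containing $x$ is split later. The root of that piece is the lowest ancestor of $x$, possibly $x$ itself, whose original rank is at least $h$. Once the root path of $x$ has been recorded, each stage takes constant time.

It remains to count portals. There are none unless $j\le h<k$. Let $X$ be the vertex set of the piece containing $x$ just before stage $h$. At the end, the pieces inside $X$ have rank at most $h$, and those outside have larger rank. Before stage $h$, the set $X$ has at most one outside neighbour. Every later slide acts on two edges at a vertex of $X$, so it gives $X$ no new outside neighbour. ∎

### 3.2 Closing a skeleton

Call a skeleton *narrow* if it has at most six pieces of each rank and at most two portals at each level.

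> **Close.** Run rounds $h=0,1,\dots$, and stop as soon as one piece remains. In round $h$, repeat the following step while some piece $u$ has rank $h$.
>
> 1. Prune $u$, and let $uv$ be its remaining loose edge. Make $u$ a child of $v$ through this edge, which is no longer loose.
> 2. If $v$ had rank $h$, give it rank $h+1$.
> 3. If $v$ now has three children of rank $h$, perform a *carry*. Choose two of them, $p$ and $q$, with $\mathrm{cost}(vp)\le\mathrm{cost}(vq)$. Slide $vq$ along $vp$, making $q$ a child of $p$. Give $p$ rank $h+1$ and declare $vp$ loose.

**Lemma 8.** Close turns a narrow skeleton on $N$ vertices into an equivalent 2–3 binomial tree in $O(1+\log N)$ time.

*Proof.* During round $h$ every piece has rank at least $h$. Each step therefore produces a skeleton, which is equivalent to the previous one because only slides are used. Each step also reduces the number of pieces of rank $h$. Ranks are at most $\log N$, so there are at most $1+\log N$ rounds.

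Let $P_h$ be the set of portals at level $h$ in the *input* skeleton. During round $h$, call the input pieces of rank greater than $h$ *old*. They still exist and have their original ranks. Call all other pieces *active*. Active pieces have rank $h$ or $h+1$.

*Every old neighbour of an active piece lies in $P_h$.* Let $d\notin P_h$ be old. Then $d$ and all its input neighbours are old in rounds $0,\dots,h$. A step changes loose edges only at the active piece $u$, at neighbours of $u$, and at a newly created piece. By induction on the steps, the loose edges of $d$ do not change in these rounds. So $d$ has no active neighbour.

*There are at most 14 active pieces.* Let $a_h$ be the number of pieces of rank $h$ when round $h$ begins. These are exactly the active pieces at that time, and no step increases the number of active pieces.

We count the pieces of rank $h+1$ created in the round. Rule 2 consumes two pieces of rank $h$. After rule 2 or a carry, the pieces involved have exactly one child of rank $h$, so they must receive two more before they carry. Thus each new piece of rank $h+1$ can be charged to two consumed pieces of rank $h$, with no piece charged twice. The only exception is the first carry at a member of $P_h$, which may consume just one. Therefore
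$$a_0\le6,\qquad a_{h+1}\le 6+\frac{a_h+2}{2},$$
and so $a_h\le14$.

*Running time.* A round has at most 14 steps. The loose edges form a tree on the pieces, so an active piece has at most $13+2$ loose edges. A step therefore takes constant time, provided we can find the children of rank $h$ of $v$.

If $v$ is active, these children are at the end of its child list. If $v\in P_h$, we keep a pointer to this position in its list and advance it by one rank per round. When $v$ first becomes a portal, at level $h$, we find the position from the end of the list in $O(\mathrm{rank}(v)-h)$ time. Since $v\in P_{h'}$ for all $h\le h'<\mathrm{rank}(v)$, these searches take $O(\sum_h|P_h|)=O(\log N)$ time in total. ∎

### 3.3 Three operations

**Proposition 9.** On a forest of 2–3 binomial trees with $N\ge2$ vertices, each of the following takes $O(\log N)$ worst-case time and scratch space. All resulting trees are 2–3 binomial trees.

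- $\mathrm{Link}(x,y,c)$, for $x,y$ in different trees $T_x,T_y$, replaces them by one tree equivalent to $T_x+T_y+(x,y,c)$.
- $\mathrm{Split}(x,y)$, for $x\ne y$ in one tree $T$, replaces $T$ by two trees $T_x\ni x$ and $T_y\ni y$. It returns $c$ such that $T\equiv T_x+T_y+(x,y,c)$.
- $\mathrm{Isolate}(x)$, for $x$ in a tree $T$ with at least two vertices, replaces $T$ by the single vertex $x$ and a tree $T'$ on the rest. It returns $(a,c)$ such that $T\equiv T'+(x,a,c)$.

*Proof.* For Link, run $\mathrm{Open}(x,0)$ and $\mathrm{Open}(y,0)$, and add the loose edge $(x,y,c)$. This edge joins two pieces of rank 0, so it creates no portal. The skeleton is narrow by Lemma 7. Close it.

For Isolate, run $\mathrm{Open}(x,0)$. Now $x$ is a leaf with a single edge $(x,a,c)$. Remove it and close the rest.

For Split, find a costliest edge $f$ of the $x$–$y$ path by following parent pointers, always from the endpoint of smaller rank (either one in a tie). Let $z$ be the lower endpoint of $f$, and run $\mathrm{Open}(z,\mathrm{rank}(z))$. The edge $f$ becomes loose only in the last stage, in which pruning $z$ does nothing. So no slide involves $f$ or the subtree of $z$. Delete $f$, keep that subtree as one tree, and close the rest. Return the cost of $f$. Lemma 5 gives the required equivalence. ∎

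### 3.4 Proof of Theorem 2

Start with a tree on $V$ whose costs are all $\infty$. A query scans the tree path as in Split. For $\mathrm{AddEdge}(x,y,c)$, compute $\beta=\mathrm{Split}(x,y)$, call $\mathrm{Link}(x,y,\min(\beta,c))$, and return $\max(\beta,c)$. Fact 6 gives correctness. The height equals the rank, which is at most $\lfloor\log n\rfloor$.

For the lower bound, define a tree $B_k$ on $\{0,\dots,2^k-1\}$. If $2^j$ is the largest power of two dividing $i\ge1$, then $i$ has parent $i-2^j$ and edge cost $j+i/2^k$. The components formed by the edges of cost less than $j$ are the dyadic intervals of length $2^j$.

Suppose that $G$ contains $B_k$ and that all its other edges cost at least $k$. In any rooted tree equivalent to $G$, every dyadic interval then induces a connected subtree. This gives the following property.

> **(∗)** For each dyadic interval $I\subseteq\{0,\dots,2^k-1\}$ with $|I|\ge2$, exactly one edge $e_I$ joins the two halves of $I$. One half, the *lower half*, lies entirely below $e_I$.

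Take $k=\lfloor\log n\rfloor$. Start from the whole interval and pass to the lower half $k$ times. The final vertex has $k$ distinct edges on its root path. ∎

## 4. Worst-case working-set time

We first prove the time bound of Theorem 1 using $O(n)$ words. Assume $n\ge4$.

Let $n_j=2^{2^j}$, and let $k$ be the largest index with $n_k\le\sqrt n$. Then $n_k>n^{1/4}$. For $0\le j\le k$, let $S_j$ consist of the first $n_j$ vertices of the recency list. Put $S_{-1}=\emptyset$ and, in this section, $S_{k+1}=V$.

We maintain a forest $F_j$ of 2–3 binomial trees on each $S_j$, with these invariants.

1. $F_0$ is a single tree.
2. For $j\ge1$, each tree of $F_j$ contains exactly one vertex of $S_{j-1}$, called its *anchor*.
3. The union of the forests is equivalent to $G$.

By invariants 1 and 2 and induction on $j$, the union of $F_0,\dots,F_j$ is a spanning tree of $S_j$.

A vertex has a separate node in each forest that contains it. Each level has a balanced search tree mapping vertex labels to nodes. An anchor need not be the root of its tree, but its label is stored at the root. For $j\le k$, a doubly linked list holds $S_j\setminus S_{j-1}$ in recency order.

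Initially, $F_j$ consists of a tree of $\infty$-edges on $\{0\}\cup(S_j\setminus S_{j-1})$, together with isolated anchors. Two procedures move a vertex between levels.

**Raise$(x,j)$**, for $j\ge1$ and $x\in S_j\setminus S_{j-1}$. Let $a$ be the anchor of the tree of $x$ in $F_j$. Compute $c=\mathrm{Split}(x,a)$ in $F_j$. Add $x$ to $S_{j-1}$ and call $\mathrm{Link}(x,a,c)$ in $F_{j-1}$. The two new trees of $F_j$ have anchors $x$ and $a$.

**Lower$(z,j)$**, for $j\le k$ and $z\in S_j\setminus S_{j-1}$. Compute $(a,c)=\mathrm{Isolate}(z)$ in $F_j$, and remove $z$ from $S_j$. The vertices $z$ and $a$ were anchors of different trees of $F_{j+1}$. Call $\mathrm{Link}(z,a,c)$ there. The new tree has anchor $a$.

The call to Isolate is legal. For $j\ge1$, the tree of $z$ also contains an anchor, and we use $j=0$ only when $|S_0|=3$. By Proposition 9, both procedures preserve invariants 1–3.

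> **Access$(x)$.** Search the levels in increasing order for the least $i$ with $x\in S_i$.
>
> 1. For $j=i,i-1,\dots,1$, call $\mathrm{Raise}(x,j)$.
> 2. Make $x$ the most recent vertex.
> 3. For $j=0,\dots,i-1$, call $\mathrm{Lower}(z,j)$ on the least recent vertex $z$ of $S_j$.

After step 2, each $S_j$ with $j<i$ consists of the $n_j+1$ most recent vertices. Step 3 restores its size. When it reaches level $j$, the set $S_{j-1}$ has already been restored, so $z\notin S_{j-1}$, as required. The sets $S_j$ with $j\ge i$ do not change. The recency lists need only constant work per level: $x$ moves to the front of list 0, and each $z$ moves from the end of its list to the front of the next, if there is one.

Only levels $0,\dots,i$ are touched. Since $\log|S_j|=O(2^j)$ for all $j\le k+1$, the time is $O(2^i)$. If $i\ge1$, then $x\notin S_{i-1}$, so the working-set number of the access exceeds $2^{2^{i-1}}$. Hence both accesses of an operation take $O(\log w)$ time.

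After $\mathrm{Access}(x)$ and $\mathrm{Access}(y)$ we have $S_0=\{x,y\}$. Thus $F_0$ is a single edge $(x,y,\beta)$. Query returns $\beta$. AddEdge changes the cost to $\min(\beta,c)$ and returns $\max(\beta,c)$. Both are correct by Fact 6.

## 5. Fitting into two arrays

Let $b=\lceil\log n\rceil$ and $L=Cb$, where $C$ is a large integer constant. We keep only $O(n/L+\sqrt n)$ vertices in the structure of Section 4. The others are stored in short paths, whose encoding saves $\Omega(n)$ bits in total. Those bits pay for everything else.

### 5.1 Bags

**Lemma 10 (gluing).** Given two weighted paths that share exactly one vertex $a$, we can compute in linear time a path equivalent to their union. It has the same multiset of costs.

*Proof.* The union consists of at most four legs leaving $a$. Walking outward along a leg, mark each edge that is at least as costly as all earlier edges of that leg. Deleting the marked edges cuts the legs into segments. Label each segment with the cost of the marked edge leading into it.

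Labels are nondecreasing along each leg, and the edges inside a segment cost less than its label. Hence the bottleneck distance from $a$ to a vertex is the label of its segment. The distance between vertices of different segments is the larger of their labels.

Merge the sorted lists of segments by label. Form a path that starts at $a$ and continues with the segments in this order, each preceded by an edge whose cost is its label. The distances just described are unchanged, and so are distances within a segment. ∎

Now let $S_{k+1}$ be a set $H\supseteq S_k$ of *hubs*. A *bag* is a weighted path consisting of one hub, at any position, and between 1 and $2L$ non-hubs, its *members*. Every non-hub belongs to exactly one bag. A bag is *small* if it has fewer than $L$ members, and *large* otherwise.

Invariant 3 now says that the forests together with the bags are equivalent to $G$. We add two invariants.

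4. Every hub has at most one small bag.
5. Every hub outside $S_k$ has a large bag.

There are at most $n/L$ large bags, so there are $O(n/L+\sqrt n)$ hubs and bags. Each hub stores a pointer to its small bag and the number of its large bags. Initially $H=S_k$, and the other vertices form bags of hub 0 with costs $\infty$, all but at most one having exactly $L$ members.

Whenever a hub acquires a second small bag, we glue the two. The result has fewer than $2L$ members, and invariant 4 is restored.

An access to $x\in S_k$ is unchanged and touches no bag. For $x\notin S_k$, we proceed as follows.

**(a)** If $x\notin H$, find its bag, with hub $a$. Delete a costliest edge between $x$ and $a$ in that path, and let $c$ be its cost. Add $x$ to $H$ and call $\mathrm{Link}(x,a,c)$ in $F_{k+1}$. The two remaining paths become bags of $x$ and of $a$; a path without members is discarded. Lemma 5 preserves equivalence.

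**(b)** Run $\mathrm{Access}(x)$.

**(c)** At most two hubs can now violate invariant 5: the hub $a$ from (a), and the vertex that left $S_k$. While some hub $u$ violates it, compute $(a',c')=\mathrm{Isolate}(u)$ in $F_{k+1}$ and remove $u$ from $H$. This is legal because $u$ is not an anchor. The hub $u$ had at most one bag, and that bag was small. Glue it, if it exists, to the edge $(u,a',c')$. The resulting path becomes a bag of $a'$, with at most $L$ members.

A removal in (c) creates no new violation, so there are at most two. The access therefore handles $O(1)$ bags and takes $O(\log n)$ time, provided a bag can be located, decoded and encoded in $O(\log n)$ time. Its working-set number exceeds $n^{1/4}$, so this is $O(\log w)$.

### 5.2 Encoding a bag

The *dendrogram* of a weighted path is the following ordered tree. A single vertex is a leaf. Otherwise, delete all edges of maximum cost, label the root with that cost, and take the dendrograms of the resulting subpaths as its children. Its shape depends only on the sequence of costs. The usual stack algorithm for Cartesian trees builds it in linear time.

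The bottleneck distance of two vertices is the label of their lowest common ancestor. Permuting the children of any nodes therefore gives an equivalent path. Labels strictly decrease downward, so the dendrogram of the new path is the permuted tree.

**Lemma 11.** A path with $m=O(\log n)$ edges can be reordered into an equivalent path whose sequence of vertex parities is determined by its cost sequence and a code of at most $0.8m+2$ bits. Encoding and decoding take $O(\log n)$ time.

*Proof.* At each dendrogram node, put the even-numbered leaf children first, then the non-leaf children, and then the odd-numbered leaf children.

If a node has a non-leaf child, the parities of its leaf children can be read from the shape. If its $d\ge2$ children are all leaves, record how many are even. This number has $d+1\le3^{d/2}$ possible values.

Nodes of the second kind have disjoint sets of leaves. The recorded numbers, read from left to right, therefore form a mixed-radix integer smaller than
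$$3^{(m+1)/2}<2^{0.8(m+1)}.$$
The shape determines the radices. The integer occupies $O(1)$ words, so each digit is written or read in constant time. ∎

To store a bag with $m$ members, and hence $m$ edges, reorder it by Lemma 11. Then store the following.

- **Members.** The even members form one circular list and the odd members another, both in path order. A member $v$ with successor $v'$ stores $\mathrm{next}[v]=\lfloor v'/2\rfloor$. This takes $b-1$ bits and determines $v'$, which has the parity of $v$.
- **Costs.** The $m$ costs are stored in path order in the cost cells of the members, going first through the even list and then through the odd list.
- **Header.** A record of $O(b)$ bits holds the hub, its position in the path, the start of each list and a pointer to the code.

To decode the bag, traverse the lists and read the cost sequence. Recover the parities by Lemma 11, and interleave the two lists and the hub accordingly.

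A balanced search tree maps the smallest label of each nonempty circular list to its header. To locate the bag of $x$, walk around the list of $x$ and look up its minimum. All of this takes $O(\log n)$ time.

### 5.3 Memory

**Cost cells.** The forests and bags have $n-1$ edges in total. Slides, exchanges and gluing only reassign costs to edges. The last step of AddEdge at most swaps one cost with its argument.

Give every hub, and every member of a currently decoded bag, a record representing its cost cell. Give every edge of a forest or decoded bag a *handle*, linked in both directions with the record of the cell holding its cost. All procedures pass handles in place of costs. Comparing two costs, or swapping two such cells and updating their links, takes constant time.

When we encode a bag, we swap each of its costs into the prescribed member's cell. We then discard the bag's handles and its members' records. Thus $n$ cost cells and $O(1)$ registers suffice.

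**Index cells.** Regard the index array as a string of $nb$ bits. Any field of $O(b)$ bits can be read or written in constant time. We divide the string into three fixed regions.

1. The array $\mathrm{next}$ takes $n(b-1)$ bits.
2. Each code is a linked list of chunks, each with $20b$ data bits and a $b$-bit pointer. The bags have at most $n$ members in total, so the chunks take at most
$$\tfrac{21}{20}\cdot0.8n+O\bigl(b(n/L+\sqrt n)\bigr)$$
bits.
3. Everything else consists of $O(n/L+\sqrt n+L)$ records of $O(b)$ bits. This includes forest nodes, search trees, recency lists, headers, handles and scratch space. Here we use $\sum_{j\le k}|S_j|=O(\sqrt n)$.

Chunks and records have fixed sizes and are allocated from free lists in constant time. The implied constants in items 2 and 3 do not depend on $C$. The total number of bits is
$$n(b-1)+0.84n+O(n/C)+o(n).$$
For a sufficiently large constant $C$, this is at most $nb$ for all $n$ above some constant. For smaller $n$, use the napkin structure with a self-loop marking the root; its operations then take constant time.

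Initializing the bags, levels and free lists takes $O(n)$ time. This proves Theorem 1. ∎

## 6. The unchanged napkin structure

We recall the structure of [BB26]. It is a path-maxima tree in which each vertex stores the cost of its parent edge. The root stores a sentinel larger than $\infty$. Initially, all other vertices are children of 0 with cost $\infty$.

Let $x$ have parent $p$ and grandparent $g$. There are two moves.

- A *rotation* of $x$ requires $\mathrm{cost}[x]\le\mathrm{cost}[p]$. It puts $x$ in the place of $p$, makes $p$ a child of $x$, and swaps their stored costs.
- A *skip* of $x$ requires $\mathrm{cost}[p]\le\mathrm{cost}[x]$. It makes $x$ a child of $g$.

No other vertex changes its parent. An access to $x$ repeats the first applicable case below until $x$ is the root.

- **(A)** If $\mathrm{cost}[x]\le\mathrm{cost}[p]$, rotate $x$.
- **(B)** If $\mathrm{cost}[p]>\mathrm{cost}[g]$, skip $p$ and then skip $x$.
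- **(C)** If $\mathrm{cost}[g]\le\mathrm{cost}[x]$, rotate $p$ and then skip $x$.
- **(D)** Otherwise, skip $x$.

After accesses to $x$ and $y$, the vertex $x$ is a child of $y$ [BB26]. The operation is completed as in Fact 6.

### 6.1 Proof of Theorem 3

Give the vertices arbitrary positive weights, of total $M$. Let $s(v)$ be the weight of the subtree of $v$, and let $\Phi=\sum_v\log s(v)$.

**Lemma 12.** An access to $x$ with $W$ iterations satisfies
$$W+\tfrac12\Delta\Phi\le\tfrac52\log\frac{M}{s(x)},$$
where $s(x)$ is measured before the access.

*Proof.* Consider a vertex whose parent's subtree is $r>1$ times as heavy as its own. Rotating it changes $\Phi$ by $\log(r-1)$. Skipping it changes $\Phi$ by $\log(1-1/r)$, which is negative and is less than $\log(r-1)$. Since $4(r-1)\le r^2$,
$$1+\tfrac12\log(r-1)\le\log r. \tag{1}$$

Case (D) is always followed by case (A), and we group the two. We bound the contribution of each group to $W+\frac12\Delta\Phi$, measuring subtree weights when the group starts.

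- *Case (A) alone.* Put $r=s(p)/s(x)$. By (1), the contribution is at most $\log r$.
- *Case (D) followed by (A).* Put $r=s(g)/s(x)$. Since $s(p)<s(g)$, the contribution is at most
$$2+\tfrac12\log(1-1/r)+\tfrac12\log(r-1)=2+\log(r-1)-\tfrac12\log r\le\tfrac32\log r.$$
- *Case (B) or (C).* Put $\rho=s(g)/s(p)$. The move of $p$ changes $\Phi$ by at most $\log(\rho-1)$, and the skip of $x$ decreases $\Phi$. By (1), the contribution is at most $\log\rho$.

The first two kinds of group multiply $s(x)$ by $r$, and the third leaves it unchanged. So the product of all the values $r$ is $M/s(x)$.

The subtree weight of the current parent of $x$ never decreases from one iteration to the next. In cases (B) and (C) it grows by a factor of at least $\rho$, because the new parent is the former parent of $g$. So the product of all the values $\rho$ is at most $M/s(x)$. Summing gives the coefficient $\frac32+1$. ∎

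With unit weights, $\Phi$ starts at its minimum value $\log n$. Hence any $t$ accesses take at most $\frac52t\log n$ iterations.

For the second claim, give weight $1/i^2$ to the vertex in position $i$ of the recency list, so $M<\pi^2/6$. Lemma 12 bounds the amortized cost of access $t$ by
$$\tfrac52\log(Mw_t^2)\le5\log w_t+2.$$
Updating the weights after the access increases only the weight of the root and preserves $M$. It therefore does not increase $\Phi$. Between accesses the root is first in the recency list, so
$$\Phi\ge\log M+\sum_{i=2}^n\log i^{-2},$$
with equality in the initial star. Summing over the accesses proves the claim. ∎

### 6.2 Proof of Theorem 4

**Building a tree.** Suppose that $x$ and $y$ are children of the root 0, both with cost $\infty$. Then $\mathrm{AddEdge}(x,y,c)$ followed by $\mathrm{Query}(y,0)$ performs four rotations. Its only net effect is to make $x$ a child of $y$ with cost $c$. Likewise, $\mathrm{AddEdge}(x,0,c)$ performs two rotations and only sets the cost of $x$. By handling children before parents, we can build any tree rooted at 0 with $O(n)$ operations and moves.

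Let $n=2N$ with $N=2^k$. Build the tree $B_k$ of Section 3.4 on the *core* vertices $0,\dots,N-1$, with one *outer* leaf $N+t$ for each $0\le t<N$. That leaf has cost $k+t$ and parent $\mathrm{rev}(t)$, the $k$-bit reversal of $t$. All costs are distinct.

The Kruskal reconstruction tree, which records the merges of Kruskal's algorithm, is a perfect binary tree on the core, with the outer vertices added above it in increasing order. Thus $0,1,\dots,n-1$ is a left-to-right order of its leaves. Perform
$$\mathrm{Query}(0,1),\ \mathrm{Query}(2,3),\ \dots,\ \mathrm{Query}(n-2,n-1).$$

**The napkin structure is slow.** An access changes only entries of vertices on its root path, and the new pointers lead to vertices of that path. Hence $N+t$ remains a leaf with parent $\mathrm{rev}(t)$ until it is accessed.

Fix a dyadic interval $I$ of the core with $|I|\ge2$, and apply (∗). The cost of $e_I$ is the bottleneck distance between the halves of $I$, so it is fixed. It is stored at a vertex of the lower half. The lower half can therefore change only during an access whose root path contains $e_I$.

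As $t$ increases, the $|I|$ values $\mathrm{rev}(t)$ that lie in $I$ alternate between its halves. Group the corresponding accesses into $|I|/2$ consecutive pairs. For each pair, either one of its two accesses starts below $e_I$, or the lower half changes in between. So $e_I$ lies on at least $|I|/2$ access paths.

Summing over $I$, the access paths have total length at least $kN/2$. An iteration reduces the depth of the accessed vertex by at most two. There are therefore at least $kN/4=\frac n8\log\frac n2$ iterations.

**Linearly many moves suffice.** Rotating a child of the root moves the root across one edge and leaves the unrooted weighted tree unchanged. When $z$ is the root, sliding $uz$ along $uv$ is exactly the rotation of $v$. Thus a slide within constant distance of the root costs $O(1)$ rotations.

Move the root through a depth-first traversal of the core. We maintain that, when core vertex $i$ is finished, all outer vertices of its original subtree form one subtree hanging from $i$, with costs increasing downward. On returning from $i$ to its parent $p$, slide the edge of that subtree along $ip$. This is legal because outer edges are costlier than core edges. Now $p$ has two edges to outer vertices, and we slide the costlier along the cheaper.

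After $O(n)$ moves, the root is 0 and all outer vertices form one such subtree. While some outer vertex has depth two, skip it. Each is skipped at most once, and all end as children of 0. With one more slide each, make every odd outer vertex a child of the preceding even one.

Now $0,\dots,n-1$ is a preorder of the tree, and every queried pair is adjacent. Moving the root through this order serves all the queries with at most $2n$ further rotations. ∎

If every operation is charged at least one unit, Theorems 3 and 4 show that the competitive ratio of the napkin structure against offline sequences of rotations and skips is $\Theta(\log n)$.

## 7. Optimality

**Time.** Bicsi and Budău observe that $O(w)$ insertions on $w$ vertices can sort $w-1$ keys. Apply their reduction to $w$ vertices that have just been accessed. Every operation then has working-set number at most $w$, and some operation needs $\Omega(\log w)$ comparisons. So the time bound of Theorem 1 is optimal as a function of $w$ among comparison-based structures.

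**Memory.** With $n-1$ fixed distinct costs, there are
$$\prod_{i=2}^n\binom i2=\frac{n!\,(n-1)!}{2^{n-1}}$$
different bottleneck distance functions, one for each sequence of merges. The $n$ cost cells and $O(1)$ registers can be filled in only $n^n2^{O(n)}$ ways. Any structure with this many cost cells therefore needs $n\log n-O(n)$ further bits. Theorem 1 is within $O(n)$ bits of this bound.

I do not know the optimal constant in Theorem 3, or whether some other online path-maxima tree is $o(\log n)$-competitive.
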